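\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\He}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A short proof of the fusion formula\\ for Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Isaev, Molev and Os'kin which
expresses the primitive idempotents of the Hecke algebra of type $A$ as
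consecutive evaluations of a single rational function. It consists of a
brief induction in the algebra and a telescoping product over a Young
diagram. The same two computations also determine the eigenvalues of the
Jucys--Murphy elements, so that the theorem can be proved without any
representation theory.
\end{abstract}

\section{Introduction}

The fusion procedure originates in the work of Jucys~\cite{J}, where
primitive idempotents of the symmetric group $\Sym_n$ appear as limits of an
ordered product of the factors $1-(i\,j)/(u_i-u_j)$. Its counterpart for the
Hecke algebra $\He_n$ was proposed by Cherednik~\cite{C} and established by
Nazarov~\cite{N} with the help of Young symmetrizers; a variant adapted to
hooks is due to Grime~\cite{G}. For $\Sym_n$, Molev~\cite{M} replaced the
limit by substitutions made in one variable at a time. Isaev, Molev and
Os'kin extended this to $\He_n$. Their result \cite[Theorem~3.3]{IMO} is the
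formula
\[
E_\Tc=f(\la)\,\Psi(u_1,\dots,u_n)
\big|_{u_1=\si_1}\big|_{u_2=\si_2}\dots\big|_{u_n=\si_n}
\]
for the idempotent attached to a standard tableau $\Tc$ of shape $\la$. Here
$\Psi$ is a rational function independent of $\Tc$, the $\si_k$ are the
$q$-contents of $\Tc$, and $f(\la)$ is an explicit product over the hooks
of $\la$.

The argument of \cite{IMO} was reworked by Ogievetsky and Poulain
d'Andecy \cite[Sec.~4]{OP1}, who treat cyclotomic Hecke algebras, and
recently by Jing, Kashuba, Liu, Molev and Zhang \cite[Sec.~2]{JKLMZ}. These
three proofs are the simplest known to us, and they have the same three
parts. The eigenvalues of the Jucys--Murphy elements are imported from
representation theory. A formula for the resolvent of the last of these
elements is obtained by inverting a product and running an induction over
subtableaux. Finally, a scalar factor is expressed through the corners of the
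diagram and compared with the hook lengths. That comparison is left to the
reader in \cite[Lemma~3.2]{IMO}, and both later papers quote the lemma.

In this paper we shorten the second and third parts and show that the first
can be dispensed with. Lemma~\ref{lem:alg} is stated for an arbitrary
eigenvector of the Jucys--Murphy elements instead of an idempotent. This
hypothesis reproduces itself at each step, and the induction closes at once,
with no subtableaux, resolvents or inverted products. In Lemma~\ref{lem:hook}
we cut the diagram into strips, one for each hook that grows when a cell is
added. The hook lengths then appear by themselves, with no reference to
corners and no case distinctions. The theorem follows in a few lines. In
Section~\ref{sec:tr} we deduce the eigenvalues from the same two lemmas,
using only the standard basis of $\He_n$ and its canonical trace.

The induction on $n$ which organizes the proof is that of \cite{M,IMO}. The
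use of the quadratic relation in \eqref{step} below is also taken from
\cite[Lemma~3.1]{IMO}, and the recursion \eqref{Y} appears, in mirror form,
in \cite{OP1}. Telescoping ratios of hook products are familiar from proofs
of the hook formula; see e.g.\ \cite{Ba}. Relation \eqref{mom} is a
$q$-analogue of Biane's description \cite{Bi} of Kerov's transition measure
\cite{K}, and close formulas for the Ocneanu--Markov trace occur in
\cite{IO} and \cite[Sec.~4]{IMO}. Those papers apply such formulas with the
eigenvalues already known, whereas we use \eqref{mom} to find them.

\section{Jucys--Murphy elements and idempotents}

Let $q$ be an indeterminate and put $t=q-q^{-1}$. We write $\He_n$ for the
$\CC(q)$-algebra with generators $T_1,\dots,T_{n-1}$ and relations
\[
T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|>1),\qquad T_i^2=1+t\,T_i.
\]
Thus $T_i^{-1}=T_i-t$. The products $T_w$ of generators along reduced words
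of the permutations $w\in\Sym_n$ form a basis, and $\He_{n-1}\subset\He_n$.
The longest permutation $w_n\in\Sym_n$ has the standard properties
\begin{equation}\label{long}
T_{w_n}=T_1\dots T_{n-1}\,T_{w_{n-1}},\qquad
T_{w_n}T_j=T_{n-j}\,T_{w_n}.
\end{equation}
For variables $x$ and $z$ set
\[
T_i(x,z)=T_i+\frac{t\,x}{z-x},\qquad
\ga(x,z)=\frac{(x-q^2z)(x-q^{-2}z)}{(x-z)^2}.
\]
The quadratic relation gives
\begin{equation}\label{unit}
T_i(x,z)\,T_i(z,x)=1-\frac{t^2xz}{(x-z)^2}=\ga(x,z).
\end{equation}
The \emph{Jucys--Murphy elements} are $y_1=1$ and $y_{k+1}=T_ky_kT_k$. They
are invertible and commute with each other. Moreover, $y_j$ commutes with
$T_k$ for $k>j$.

Partitions are identified with their Young diagrams, and $\la'$ denotes the
conjugate of $\la$. The cell $\al=(i,j)$ in row $i$ and column $j$ has
\emph{content} $c_\al=j-i$ and \emph{$q$-content} $q^{2c_\al}$. If
$\al\in\la$, its \emph{hook length} is $h_\al=\la_i+\la'_j-i-j+1$. A cell is
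\emph{addable} to a diagram if adjoining it produces a larger diagram.
Different addable cells have different contents. For a standard tableau
$\Tc$, let $\si_k=\si_k(\Tc)$ be the $q$-content of the cell containing $k$.
We write $\Uc\to\Tc$ if $\Uc$ results from $\Tc$ by deleting the largest
entry.

The elements $E_\Tc$ are defined recursively. For the one-cell tableau,
$E_\Tc=1$. If $\Tc$ has $n\geqslant2$ cells and $\Uc\to\Tc$, then
\begin{equation}\label{defE}
E_\Tc=E_\Uc\prod_{\rho\ne\si_n}\frac{y_n-\rho}{\si_n-\rho},
\end{equation}
where $\rho$ runs over the $q$-contents of the cells addable to the shape of
$\Uc$. The products in \eqref{defE} are Lagrange interpolation polynomials,
which sum to $1$. Hence
\begin{equation}\label{branch}
E_\Uc=\sum_{\Sc:\ \Uc\to\Sc}E_\Sc.
\end{equation}
By Dipper and James \cite{DJ} (see \cite[Sec.~2]{IMO} for this notation), the
$E_\Tc$ are orthogonal primitive idempotents and
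\begin{equation}\label{eig}
E_\Tc\,y_k=\si_k\,E_\Tc,\qquad k=1,\dots,n.
\end{equation}
Of these facts we need only \eqref{eig}, for which an independent proof is
given in Section~\ref{sec:tr}.

\section{Fusion formula for the idempotents}

Given $\si_1,\dots,\si_k\in\CC(q)$ and a variable $u$, put
\[
Y_k=Y_k(\si_1,\dots,\si_k;u)
=T_k^{-1}\dots T_1^{-1}\,T_1(\si_1,u)\dots T_k(\si_k,u).
\]
Equivalently,
\begin{equation}\label{Y}
Y_0=1,\qquad Y_k=T_k^{-1}\,Y_{k-1}\,T_k(\si_k,u).
\end{equation}

\begin{lemma}\label{lem:alg}
Let $0\leqslant k<n$, and let $X$ be a rational function in $u$ with values
in $\He_n$ such that $Xy_j=\si_jX$ for $j=1,\dots,k$. Then
\[
X(u-y_{k+1})\,Y_k=g_k\,X,\qquad\text{where}\quad
g_k=(u-1)\prod_{j=1}^k\ga(u,\si_j).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is clear. For $k\geqslant1$ the element $X'=X\,T_k(u,\si_k)$
satisfies the hypothesis for $k-1$, because $T_k$ commutes with
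$y_1,\dots,y_{k-1}$. Since $X(u-y_k)=(u-\si_k)X$, we have
\begin{equation}\label{step}
X'(u-y_k)=X\big(T_k(u-y_k)-tu\big)=X(u-y_{k+1})\,T_k^{-1}.
\end{equation}
So by \eqref{Y}, induction and \eqref{unit},
\[
X(u-y_{k+1})\,Y_k=X'(u-y_k)\,Y_{k-1}\,T_k(\si_k,u)
=g_{k-1}\,X'\,T_k(\si_k,u)=g_k\,X.\qedhere
\]
\end{proof}

When $\si_1,\dots,\si_k$ are the $q$-contents of the cells of a diagram
$\mu$, we denote $g_k$ by $g_\mu(u)$. Define also
\[
f(\mu)=\prod_{\al\in\mu}\frac{q^{c_\al}}{[h_\al]_q},\qquad
[h]_q=\frac{q^h-q^{-h}}{q-q^{-1}}.
\]

\begin{lemma}\label{lem:hook}
Suppose that $\la$ is obtained from $\mu$ by adding a cell of $q$-content
$\si$. Then $g_\mu(u)/(u-\si)$ is regular at $u=\si$, with the value
$f(\mu)/f(\la)$.
\end{lemma}

\begin{proof}
Abbreviate $\br{m}=u-q^{2m}$. A cell of content $m$ contributes
$\br{m-1}\br{m+1}/\br{m}^2$ to $g_\mu(u)$. Hence a strip of cells with
contents $r,r+1,\dots,s$ contributes
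\[
\frac{\br{r-1}}{\br{r}}\cdot\frac{\br{s+1}}{\br{s}}.
\]
Let $(a,b)$ be the new cell and $c=b-a$. Cut $\mu$ into its rows $i<a$ and
what is left of its columns $j<b$. The contents run from $1-i$ to $\mu_i-i$
in the former strips, and from $j-\mu'_j$ to $j-a$ in the latter. The factor
$u-1$ and the inner ends of the strips together give
\[
\br{0}\prod_{i<a}\frac{\br{-i}}{\br{1-i}}
\prod_{j<b}\frac{\br{j-a+1}}{\br{j-a}}=\br{c}=u-\si.
\]
Therefore
\begin{equation}\label{strips}
g_\mu(u)=(u-\si)\prod_{i<a}\frac{\br{\mu_i-i+1}}{\br{\mu_i-i}}
\prod_{j<b}\frac{\br{j-\mu'_j-1}}{\br{j-\mu'_j}}.
\end{equation}
In terms of the hook lengths of $\mu$ we have $\mu_i-i=c+h_{(i,b)}$ and
$j-\mu'_j=c-h_{(a,j)}$. So each fraction in \eqref{strips} is regular at
$u=q^{2c}$, and takes there the value
\[
\frac{1-q^{\pm2(h+1)}}{1-q^{\pm2h}}=q^{\pm1}\,\frac{[h+1]_q}{[h]_q},
\]
with $h=h_{(i,b)}$ and the upper sign for a row, and $h=h_{(a,j)}$ and the
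lower sign for a column. These are exactly the hooks which grow, each by one,
on passing to $\la$, and the new cell has hook length $1$. The powers of $q$
multiply to $q^{-c}$, so the product of the values is $f(\mu)/f(\la)$.
\end{proof}

The rational function of \cite{IMO} is
\[
\Psi(u_1,\dots,u_n)=\prod_{k=1,\dots,n-1}^{\longrightarrow}
\Big(T_k(u_1,u_{k+1})\,T_{k-1}(u_2,u_{k+1})\dots T_1(u_k,u_{k+1})\Big)
\cdot T_{w_n}^{-1}.
\]

\begin{thm}[\cite{IMO}]\label{thm:main}
For every standard tableau $\Tc$ of shape $\la$ with $n$ cells,
\[
E_\Tc=f(\la)\,\Psi(u_1,\dots,u_n)
\big|_{u_1=\si_1}\big|_{u_2=\si_2}\dots\big|_{u_n=\si_n},
\]
and each evaluation is made at a regular point.
\end{thm}

\begin{proof}
Both sides equal $1$ for $n=1$. Let $n\geqslant2$, let $\Uc\to\Tc$, and let
$\mu$ be the shape of $\Uc$. Moving $T_{w_n}^{-1}$ to the left through the
last bracket by \eqref{long}, we get
\[
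\Psi(u_1,\dots,u_n)=\Psi(u_1,\dots,u_{n-1})\,
Y_{n-1}(u_1,\dots,u_{n-1};u_n).
\]
The only denominators of the second factor are the $u_n-u_k$, and they do not
vanish while $u=u_n$ remains a variable. By induction, the first $n-1$
evaluations are thus regular and yield $f(\mu)^{-1}E_\Uc\,Y_{n-1}$. Now use
\eqref{branch}, and apply Lemma~\ref{lem:alg} to each $X=E_\Sc$. By
\eqref{eig} this gives
\begin{equation}\label{spec}
E_\Uc\,Y_{n-1}=\sum_{\Sc:\ \Uc\to\Sc}\frac{g_\mu(u)}{u-\si_n(\Sc)}\,E_\Sc.
\end{equation}
By Lemma~\ref{lem:hook}, every term is regular at $u=\si_n(\Tc)$. The terms
with $\Sc\ne\Tc$ vanish there, and the remaining one equals
$f(\mu)f(\la)^{-1}E_\Tc$.
\end{proof}

\begin{example}
Let $\la=(2,2)$, so that $\mu=(2,1)$ and $\si_4=\si_1=1$. The factor
$T_1(\si_1,u)$ of $Y_3$ has a pole at $u=1$. However,
\[
g_\mu(u)=\frac{(u-q^4)(u-1)(u-q^{-4})}{(u-q^2)(u-q^{-2})},
\]
and the three denominators in \eqref{spec} are $u-q^4$, $u-1$ and $u-q^{-4}$.
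Hence $E_\Uc Y_3$ is regular at $u=1$ with the value $[2]_q^2\,E_\Tc$, in
agreement with $f(\mu)=[3]_q^{-1}$ and $f(\la)=[3]_q^{-1}[2]_q^{-2}$.
\end{example}

\section{The canonical trace and the eigenvalues}\label{sec:tr}

The proof of Theorem~\ref{thm:main} is complete if \eqref{eig} is quoted, as
it is in \cite{IMO,OP1,JKLMZ}. We now show that this quotation can be
avoided. Note that the two lemmas do not depend on \eqref{eig}.

For $X\in\He_n$ let $\tau(X)$ be the coefficient of $1$ in its expansion in
the basis $T_w$. We use the elementary property \cite[Sec.~8.1]{GP}
\begin{equation}\label{orth}
\tau(T_wT_{w'})=1\quad\text{if }ww'=1,\qquad
\tau(T_wT_{w'})=0\quad\text{otherwise}.
\end{equation}

\begin{prop}\label{prop:eig}
The elements defined by \eqref{defE} satisfy \eqref{eig}.
\end{prop}

\begin{proof}
The case $n=1$ is trivial. Assume \eqref{eig} for a standard tableau $\Uc$ of
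shape $\mu$ with $n-1$ cells, and write $E=E_\Uc$ and $y=y_n$. Then $E^2=E$,
since $E$ is a polynomial in $y_1,\dots,y_{n-1}$ taking the value $1$ at
$(\si_1,\dots,\si_{n-1})$. Let $P(u)=\prod(u-\rho)$, the product over the
$q$-contents of all cells addable to $\mu$. In view of \eqref{defE}, it
suffices to show that $E\,P(y)=0$.

First, $P(u)/g_\mu(u)$ is a polynomial. Indeed, if $\mu$ has $l$ rows, then
\eqref{strips} for the cell $(l+1,1)$ reads
\[
g_\mu(u)=\prod_{i=1}^{l+1}\br{\mu_i-i+1}\Big/\prod_{i=1}^{l}\br{\mu_i-i}.
\]
If the cell $(i,\mu_i+1)$ is not addable, then $\mu_i=\mu_{i-1}$ and the
$i$-th factor of the numerator cancels. The remaining factors form $P(u)$.

Next, for $w\in\Sym_{n-1}$ we have
\[
T_w\,y\,Y_{n-1}=\big(T_w\,T_{n-1}\dots T_1\big)
\big(T_1(\si_1,u)\dots T_{n-1}(\si_{n-1},u)\big).
\]
The first bracket is a basis element of length $\ell(w)+n-1$. The second is
$T_1\dots T_{n-1}$ plus a combination of basis elements of length less than
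$n-1$. By \eqref{orth} the trace of the product equals $\tau(T_w)$, and so
$\tau(E\,y\,Y_{n-1})=\tau(E)$. On the other hand, Lemma~\ref{lem:alg} gives
$(u-y)E\,Y_{n-1}=g_\mu(u)E$. Expand this in powers of $u^{-1}$, multiply on
the left by $\sum_{m\geqslant1}y^mu^{-m}$ and apply $\tau$. The result is
\begin{equation}\label{mom}
\sum_{m\geqslant1}\tau(E\,y^m)\,u^{-m}=\frac{\tau(E)}{g_\mu(u)}.
\end{equation}
Multiplication by $P(u)$ turns the right hand side into a polynomial. Hence
$\tau\big(E\,y^mP(y)\big)=0$ for all $m\geqslant1$, and so $Z=E\,y\,P(y)$
satisfies $\tau(Z^2)=0$.

Finally, write $Z=\sum z_wT_w$, where $z_w\in\QQ(q)$. The anti-automorphism
$T_w\mapsto T_{w^{-1}}$ fixes the commuting elements $y_k$, and therefore
fixes $Z$. Thus \eqref{orth} gives $\sum z_w^2=\tau(Z^2)=0$. Taking real
values of $q$ we see that all $z_w$ vanish. As $y$ is invertible,
$E\,P(y)=0$.
\end{proof}

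Relation \eqref{mom} also identifies the normalization factor as a trace. The
outcome is the known hook formula for the Schur elements of $\He_n$; compare
\cite{OP2}, where such formulas are derived from the fusion procedure.

\begin{cor}
For a standard tableau $\Tc$ of shape $\la$ we have
$f(\la)=\si_1\dots\si_n\,\tau(E_\Tc)$.
\end{cor}

\begin{proof}
Let $\Uc\to\Tc$. By \eqref{branch} and \eqref{eig}, the left hand side of
\eqref{mom} is the sum of $\si_n(\Sc)\,\tau(E_\Sc)/(u-\si_n(\Sc))$ over all
$\Sc$ with $\Uc\to\Sc$. Taking residues at $u=\si_n(\Tc)$ and using
Lemma~\ref{lem:hook}, we get
$\si_n\,\tau(E_\Tc)=\tau(E_\Uc)\,f(\la)/f(\mu)$. The claim follows by
induction on $n$.
\end{proof}

\end{document}
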